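\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{\z@}%
  {-3.5ex \@plus -1ex \@minus -.2ex}{2.3ex \@plus.2ex}{\normalfont\large\bfseries}}
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {-3.25ex\@plus -1ex \@minus -.2ex}{1.5ex \@plus .2ex}{\normalfont\normalsize\bfseries}}
\makeatother

\newtheoremstyle{styleDef}{10pt}{10pt}{\upshape}{}{\scshape}{.}{7pt}{\thmnumber{{\upshape\bfseries#2.}\ }\thmname{#1}\thmnote{ #3}}
\newtheoremstyle{styleThm}{10pt}{10pt}{\slshape}{}{\scshape}{.}{7pt}{\thmnumber{{\upshape\bfseries#2.}\ }\thmname{#1}\thmnote{ #3}}
\theoremstyle{styleDef}
\newtheorem{Definition}{Definition}
\theoremstyle{styleThm}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
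\newtheorem{Corollary}[Definition]{Corollary}

\let\le\leqslant
\let\ge\geqslant
\DeclareMathOperator\ind{ind}
\newcommand*\id{\mathrm{id}}
\newcommand*\ave[1]{\langle #1\rangle}
\newcommand*\norm[1]{\|#1\|}
\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\QQ{\mathbb{Q}}
\newcommand*\RR{\mathbb{R}}
\newcommand*\CC{\mathbb{C}}
\newcommand*\PP{\mathbb{P}}
\newcommand*\SL{\mathbf{SL}}
\newcommand*\GL{\mathbf{GL}}
\newcommand*\G{\mathbf{G}}
\newcommand*\GK{\mathbf{K}}
\newcommand*\GH{\mathbf{H}}
\newcommand*\g{\mathfrak{g}}
\newcommand*\gp{\mathfrak{p}}
\newcommand*\Q{\mathcal{Q}}
\newcommand*\A{\mathcal{A}}
\newcommand*\B{\mathcal{B}}
\newcommand*\M{\mathcal{M}}
\newcommand*\N{\mathcal{N}}
\newcommand*\smz{\setminus\{0\}}
\newcommand*\VS{(V,\Q,Z,\G)}

\begin{document}

\title{Extremality and critical points of zeta functions\\ in spaces of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
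\maketitle

\begin{abstract}
Delone and Ryshkov have characterized the quadratic forms which are local minima of the Epstein zeta function for all large values of its parameter~$s$. Pache has extended their theorem to the frame of Voronoi spaces, with a gap between the necessary condition and the sufficient one.

We determine, for large~$s$, all the critical points of the zeta function near any form of a Voronoi space, including those which move with~$s$, together with their Morse indices. This closes the gap, and it gives a characterization in the manner of Voronoi of the limits of local minima. For Euclidean lattices of a given dimension and for large~$s$, the Epstein zeta function is a Morse function; its critical points are in bijection with the eutactic lattices, and its local minima with the extreme lattices.

We also show that the criterion in terms of designs holds on the whole half-line of convergence as soon as the Hermite function is bounded, and we prove Pache's conjecture that perfect forms are a closed discrete set.
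\end{abstract}

For a positive definite quadratic form $Q$ of determinant~$1$ on $\RR^n$, let
\begin{equation*}
  \gamma(Q)=\min_{x\in\ZZ^n\smz}Q(x),\qquad
  \zeta(Q,s)=\sum_{x\in\ZZ^n\smz}Q(x)^{-s}\quad(s>n/2)
\end{equation*}
be its \emph{Hermite function} and its \emph{Epstein zeta function}. The local maxima of $\gamma$ are the \emph{extreme} forms, and the local minima of $\zeta(\cdot,s)$ are said to be \emph{$\zeta$-extreme at~$s$}. Since $\zeta(Q,s)^{-1/s}$ tends to $\gamma(Q)$, one expects the two problems to have corresponding solutions when $s$ is large. But $\gamma$ is not differentiable, and this convergence does not prevent several local minima from having the same limit, or from tending to a form which is not extreme.

The local theory of the Hermite function is complete. Extreme forms are those which are perfect and eutactic (Voronoi, 1908 \cite{Voronoi}), and $\gamma$ is a topological Morse function whose critical points are the eutactic forms (Ash, 1977 \cite{Ash}). The second result extends to minima of families of functions with positive definite Hessians (Akrout, 2003 \cite{Akrout}).

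For the zeta function, the classical criteria concern a form which does not depend on~$s$. Such a form is $\zeta$-extreme at all large~$s$ exactly when it is perfect and has only strongly eutactic layers (Delone, Ryshkov, 1967 \cite{DR}; see also \cite{Gruber}). It is $\zeta$-extreme at all $s>n/2$ when its layers are spherical $4$-designs (Coulangeon, 2006 \cite{Coul}; see also \cite{SS}). The absolute minimum is known to be the densest lattice in dimension~$2$ (see \cite{SS}), in dimensions $8$ and~$24$ \cite{CKMRV}, and, by recent preprints of Luo and Wei, in dimensions $3$ and~$4$ \cite{LW3,LW4}. In dimension~$9$, however, a computation of Gargava (2026 \cite{Gargava}) implies that the densest lattice is not even a critical point. So minima which move with $s$ cannot be avoided.

Pache (2008 \cite{Pache}) has introduced \emph{Voronoi spaces}, a frame which covers families of lattices, duality, Rankin's function and Humbert forms, and he has extended to it the theorems of Voronoi, of Delone and Ryshkov, and of Coulangeon, as well as Venkov's criterion. Three points remain open in his work. His version of the theorem of Delone and Ryshkov is not an equivalence; his version of the theorem of Coulangeon holds for $s$ larger than a constant which is not compared with the abscissa of convergence; and the discreteness of the set of perfect forms is only conjectured.

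\medskip

We describe here all the critical points of the zeta function for large~$s$, and we settle these three points. The contents are the following:
\begin{itemize}
  \item In Section~\ref{sectSpaces}, we recall the frame, and we define the \emph{total eutaxy} and the \emph{index} of a form, by linear conditions on finitely many of its layers;
  \item In Section~\ref{sectCritical}, we prove our main result (Theorem~\ref{thmMain}): for large~$s$, the zeta function has no critical point near a form which is not totally eutactic, and it has exactly one, nondegenerate and of the prescribed index, near a form which is;
  \item In Section~\ref{sectExtremality}, we characterize the limits of $\zeta$-extreme forms (Theorem~\ref{thmVoronoi}) and the finally $\zeta$-extreme forms (Theorem~\ref{thmDR}) in any Voronoi space, and we prove the conjecture on perfect forms (Proposition~\ref{propPerfect});
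  \item In Section~\ref{sectRational}, we make the main result global for compact rational Voronoi spaces (Theorem~\ref{thmGlobal}). For lattices, the critical points then correspond bijectively to the eutactic lattices, and the local minima to the extreme ones (Corollary~\ref{corClassic});
  \item In Section~\ref{sectDesigns}, we prove the criterion in terms of designs on the whole half-line of convergence (Theorem~\ref{thmDesign}).
\end{itemize}

The model for our main result is a theorem of Chen (2023 \cite{Chen}) on hyperbolic surfaces: the critical points of the function $-T\log\sum e^{-\ell/T}$, where $\ell$ runs over the lengths of simple closed geodesics, are paired with the eutactic surfaces when $T$ is small, at distance $O(T)$ and with the expected index. There, the length functions are strictly convex and only the shortest geodesics matter. In a Voronoi space, neither fact holds. Eutactic forms may come in continuous families, along which the critical points are selected by exponentially small terms of the series; the estimate which deals with this difficulty is Proposition~\ref{propBound}. We have not found our correspondence in the literature, even for Euclidean lattices.

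Our proof gives no explicit value from which $s$ is large enough. We show in Paragraph~\ref{parLimits} that, for lattices of large dimension~$n$, this value exceeds $3n/4$; thus the correspondence, unlike the criterion in terms of designs, does not extend to the whole half-line of convergence.

\section{Voronoi spaces}\label{sectSpaces}

This section collects what we use from \cite{Pache}, and introduces the two notions in terms of which our results are stated.

\subsection{Conventions and notations}

\begin{Definition}
  A \emph{Voronoi space} $\VS$ consists of a real vector space $V$ of finite dimension, a connected manifold $\Q$ of pairwise nonproportional positive definite quadratic forms on~$V$, a closed discrete subset $Z$ of $V$ which spans $V$ and avoids~$0$, and a closed subgroup $\G$ of $\GL(V)$. It is required that $\G$ act transitively on $\Q$ by $Q\mapsto Q\circ g$, and that it be stable under $Q$-adjunction for each $Q\in\Q$.
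\end{Definition}

We write $Q(x,y)$ for the bilinear form of $Q$, and $\norm{\cdot}$ for the operator norm it defines. Let $\G^0$ be the identity component of~$\G$, let $\g$ be its Lie algebra, and let $\gp=\gp_Q$ be the space of $Q$-selfadjoint elements of~$\g$. For $H\in\gp$, put
\begin{equation*}
  Q_H(x)=Q(x,e^Hx)=Q(e^{H/2}x).
\end{equation*}
The map $H\mapsto Q_H$ is a diffeomorphism from $\gp$ onto~$\Q$, and $\gp_{Q\circ g}=g^{-1}\gp_Qg$ \cite[Proposition~14 and Lemma~3]{Pache}. We assume $\gp\ne\{0\}$. By diagonalizing~$H$, we get
\begin{gather}
  e^{-\norm H}Q(x)\le Q_H(x)\le e^{\norm H}Q(x),\label{eqLip}\\
  0\le Q_H(x)-Q(x)-Q(x,Hx)\le Q(Hx)\quad\text{if $\norm H\le1$},\label{eqConvex}
\end{gather}
and the first inequality of \eqref{eqConvex} is strict unless $Hx=0$.

The Hermite function is $\gamma(Q)=\min_{x\in Z}Q(x)$; its local maxima and strict local maxima are the \emph{extreme} and \emph{strictly extreme} forms. Let $r_0<r_1<\dotsb$ be the values of $Q$ on~$Z$. The \emph{layers} of $Q$ are the finite sets
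\begin{equation*}
  X_i=\{x\in Z\mid Q(x)=r_i\}.
\end{equation*}
A layer $X$ is \emph{eutactic} if, for $H\in\gp$, the numbers $Q(x,Hx)$, $x\in X$, cannot be all nonnegative without being all zero. It is \emph{strongly eutactic} if their sum is zero for every~$H$. It is \emph{perfect} if they are all equal only for $H=0$, and \emph{weakly perfect} if they are all equal only when $H$ acts on $X$ by a scalar. A form is eutactic or perfect if $X_0$ is. The strictly extreme forms are the perfect eutactic ones \cite[Theorem~18]{Pache}.

The zeta function is $\zeta(Q,s)=\sum_{x\in Z}Q(x)^{-s}$. The infimum $s_0\ge0$ of the positive $s$ for which it converges does not depend on~$Q$. \emph{We suppose $s_0<\infty$ whenever $\zeta$ is involved.} For $s>s_0$, the function $\zeta(\cdot,s)$ is smooth and can be differentiated term by term. With
\begin{equation*}
  a_H(x)=\frac{Q(x,Hx)}{Q(x)},\qquad b_H(x)=\frac{Q(Hx)}{Q(x)},
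\end{equation*}
we have, uniformly in $x\ne0$,
\begin{equation}\label{eqTaylor}
  \frac{Q_{tH}(x)^{-s}}{Q(x)^{-s}}
  =1-st\,a_H(x)+\frac{st^2}{2}\bigl((s+1)a_H(x)^2-b_H(x)\bigr)+O(t^3).
\end{equation}
A form is \emph{finally $\zeta$-extreme} if it is a local minimum of $\zeta(\cdot,s)$ for all large~$s$.

\subsection{Total eutaxy and index}

A layer has no influence on the directions $H$ which annihilate it, and these directions have to be tested on the following layers. For $Q\in\Q$, we set $\A_0=\gp$ and
\begin{align*}
  \B_i&=\{H\in\A_i\mid Q(x,Hx)=0,\ \forall x\in X_i\},\\
  \A_{i+1}&=\{H\in\A_i\mid Hx=0,\ \forall x\in X_i\}.
\end{align*}
So $\A_0\supseteq\B_0\supseteq\A_1\supseteq\B_1\supseteq\dotsb$. Since $Z$ spans~$V$, there is a least $m$ with $\A_m=\{0\}$.

\begin{Definition}\label{defTotal}
  The form $Q$ is \emph{totally eutactic} when, for every $i<m$ and every $H\in\A_i$,
  \begin{equation*}
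    \forall x\in X_i,\ Q(x,Hx)\ge0\quad\Longrightarrow\quad H\in\B_i.
  \end{equation*}
  The \emph{index} of $Q$ is $\ind(Q)=\sum_{i<m}\dim(\B_i/\A_{i+1})$.
\end{Definition}

A totally eutactic form is eutactic, and the converse holds if $X_0$ spans~$V$. A form whose layers are all strongly eutactic is totally eutactic. An eutactic form is perfect if and only if $\B_0=\{0\}$, and $X_0$ is then the only layer involved; its minimal layer is weakly perfect if and only if $\B_0=\A_1$.

\subsection{Examples}\label{parExamples}

\begin{enumerate}[1.]
  \item\label{exClassic} \textit{Classic spaces.}
  Here $Z=\ZZ^n\smz$, the set $\Q$ consists of all positive definite forms of determinant~$1$ on $\RR^n$, and $\G$ is the group of matrices of determinant~$\pm1$. Eutaxy means that $\id$ is a combination, with positive coefficients, of the orthogonal projections on the minimal vectors. These vectors then span $\RR^n$, so that total eutaxy is the same as eutaxy. If the projections span a space of dimension~$\rho$ (the \emph{perfection rank}), the index of an eutactic form is $n(n+1)/2-\rho$.

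  \item\label{exRankin} \textit{Exterior powers.}
  For Rankin's function of planes in $\RR^4$, we have $V=\bigwedge^2\RR^4$, the set $Z$ consists of the nonzero $x\wedge y$ with $x,y\in\ZZ^4$, and $\gp$ is the space of selfadjoint operators of trace zero on $\RR^4$, acting as derivations. Let $h$ be the hexagonal binary form of determinant~$1$. For the form induced by $h\oplus h$, the layer $X_0$ is $\{\pm e_1\wedge e_2,\pm e_3\wedge e_4\}$, and $X_1$ consists of the products of a minimal vector of each summand. Both are strongly eutactic, and the dimensions of $\A_0,\B_0,\A_1,\B_1$ are $9,8,4,0$. So this form is totally eutactic of index~$4$. The sums $h'\oplus h''$, with $h'$ and $h''$ of determinant~$1$ and close to~$h$, have the same minimal layer and are all eutactic: eutactic forms are not isolated in this space.

  \item\label{exProduct} \textit{Products.}
  Let $\G=\SL(2,\RR)\times\SL(2,\RR)$ act on $\RR^2\times\RR^2$, let $\Q$ be the set of sums of two positive definite binary forms of determinant~$1$, and let $Z$ be the set of nonzero vectors of $(\ZZ^2\times\{0\})\cup(\{0\}\times2\ZZ^2)$. Put $q(x)=x_1^2+x_2^2$. All the layers of $h\oplus h$ and of $h\oplus q$ are strongly eutactic. The two forms have the same minimal layer, which is weakly perfect and not perfect. But the first one has index~$0$ and the second one has index~$1$.
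\end{enumerate}

\section{Critical points of the zeta function}\label{sectCritical}

This section is devoted to the proof of the following result. For its analogue on moduli spaces of hyperbolic surfaces, see \cite{Chen}.

\begin{Theorem}\label{thmMain}
  Let $\VS$ be a Voronoi space with $s_0<\infty$, and let $Q\in\Q$. There exist an open neighborhood $U$ of $Q$ and a number $s^*$ such that, for every $s>s^*$:
  \begin{enumerate}[(i)]
    \item if $Q$ is not totally eutactic, then $\zeta(\cdot,s)$ has no critical point in~$U$;
    \item if $Q$ is totally eutactic, then $\zeta(\cdot,s)$ has exactly one critical point $Q^{(s)}$ in~$U$; it is nondegenerate, and its Morse index is $\ind(Q)$.
  \end{enumerate}
  In the second case, $Q^{(s)}=Q_{W_s/s}$, where $W_s$ has a limit in $\gp$ as $s\to\infty$.
\end{Theorem}

We first show that the critical points close to $Q$ are at distance $O(1/s)$ from it. At this scale their equations have a limit, which we solve layer by layer.

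\subsection{Equations of the critical points}

For $J\in\gp$, let $\partial_J$ be the vector field on $\Q$ which generates the flow $Q'\mapsto Q'\circ e^{tJ/2}$. At~$Q$, it is the coordinate field of the chart $H\mapsto Q_H$ in the direction~$J$; hence these fields span the tangent spaces near~$Q$. We have $\partial_J\zeta(Q_H,s)=-sD_J(H,s)$, where
\begin{equation}\label{eqD}
  D_J(H,s)=\sum_{x\in Z}Q_H(x)^{-s-1}\,Q(e^Hx,Jx).
\end{equation}
The advantage of these fields is that a vector with $Jx=0$ contributes exactly zero to $D_J$, whatever $H$ may be.

\begin{Lemma}\label{lemTail}
  Let $r$ be one of the $r_i$. There exist $\epsilon>0$ and $C$ such that, for $\norm H\le\epsilon$ and $s\ge s_0+1$, the sum of the terms of \eqref{eqD} with $Q(x)>r$, and its differential in~$H$, are bounded by $C\norm J\,r^{-s}e^{-2\epsilon s}$.
\end{Lemma}
\begin{proof}
  Choose $\epsilon\le1$ so that $Q(x)\ge r':=e^{4\epsilon}r$ for all $x\in Z$ with $Q(x)>r$. By~\eqref{eqLip}, each term and its differential are bounded by a constant times $(s+1)e^{\epsilon s}\norm J\,Q(x)^{-s}$. Moreover
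  \begin{equation*}
    \sum_{Q(x)>r}Q(x)^{-s}\le (r')^{s_0+1-s}\,\zeta(Q,s_0+1).\qedhere
  \end{equation*}
\end{proof}

\subsection{Distance of the critical points}

\begin{Proposition}\label{propBound}
  Let $s_k\to\infty$ and $H_k\to0$ in $\gp$. If $Q_{H_k}$ is a critical point of $\zeta(\cdot,s_k)$ for every~$k$, then the sequence $s_kH_k$ is bounded.
\end{Proposition}

We need a variant of Hoffman's bound for linear inequalities \cite{Hoffman}.

\begin{Lemma}\label{lemHoffman}
  Let $(\lambda_x)_{x\in X}$ be a finite family in a normed space. There is a constant $C$ such that any family of numbers $p_x\ge0$ can be written $p_x=c_x+d_x$, with
  \begin{equation*}
    c_x,d_x\ge0,\qquad \sum c_x\lambda_x=0,\qquad \sum d_x\le C\,\Bigl\|\sum p_x\lambda_x\Bigr\|.
  \end{equation*}
\end{Lemma}
\begin{proof}
  Among the families with $0\le c_x\le p_x$ and $\sum c_x\lambda_x=0$, take one for which $\sum c_x$ is maximal, and put $d_x=p_x-c_x$. By maximality, the convex hull of $\{\lambda_x\mid d_x>0\}$ does not contain~$0$. As $X$ has finitely many subsets, the distance from this hull to $0$ is at least some $\kappa>0$ independent of $(p_x)$. Hence $\norm{\sum p_x\lambda_x}=\norm{\sum d_x\lambda_x}\ge\kappa\sum d_x$.
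\end{proof}

\begin{proof}[Proof of Proposition~\ref{propBound}]
  We omit the index~$k$. Suppose that $sH$ is unbounded. As $Z$ is countable, we may extract a subsequence such that $s\norm H\to\infty$ and such that, for each $x\in Z$, the number $s^2Q(Hx)$ has a limit in $[0,\infty]$. Let $Y$ be the set of those $x$ for which this limit is finite. We have $Y\ne Z$, because $Z$ spans~$V$. Let $r$ be the minimum of $Q$ on $Z\setminus Y$, and put
  \begin{equation*}
    X=\{x\in Z\setminus Y\mid Q(x)=r\},\qquad
    \A=\{J\in\gp\mid Jy=0,\ \forall y\in Y\}.
  \end{equation*}
  Write $H=H'+H''$, with $H''\in\A$ and $H'$ in a fixed complement of~$\A$. An element of this complement is determined by its values on finitely many vectors of~$Y$, on which $H'$ agrees with~$H$; so $H'=O(1/s)$, and $H''\to0$. For $x\in X$, we put
  \begin{equation*}
    \alpha_x=Q(x,H''x),\qquad \beta_x=Q(H''x),\qquad
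    p_x=\frac{Q_H(x)^{-s-1}}{\sum_{y\in X}Q_H(y)^{-s-1}},
  \end{equation*}
  and we let $B=\sum p_x\beta_x$; from now on, sums are over~$X$. By the choice of~$X$, we have $s^2\beta_x\to\infty$ for every $x\in X$. Therefore
  \begin{equation}\label{eqB}
    B\to0,\qquad s^2B\to\infty,\qquad e^Hx=x+H''x+o(\sqrt{\beta_x}).
  \end{equation}
  We are going to contradict the second of these relations.

  (a) \emph{The equations.} Let $J\in\A$. It annihilates all the vectors of $Z\setminus X$ with $Q(x)\le r$. The denominator of $p_x$ is at least $(e^\epsilon r)^{-s-1}$, with $\epsilon$ as in Lemma~\ref{lemTail}. So that lemma and the equation $D_J(H,s)=0$ give
  \begin{equation}\label{eqReduced}
    \sum p_x\,Q(e^Hx,Jx)=O\bigl(e^{-\epsilon s}\norm J\bigr),
  \end{equation}
  and we have $e^{-\epsilon s}=o(B)$ by~\eqref{eqB}. Taking $J=H''$, we get $\sum p_x\alpha_x=-(1+o(1))B$. Now put
  \begin{equation*}
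    v_x=Q_H(x)-r-Q(x,H'x).
  \end{equation*}
  Expanding $e^H$, we find $v_x=\alpha_x+\bigl(\frac12+o(1)\bigr)\beta_x$. Hence
  \begin{equation}\label{eqUpper}
    \sum p_xv_x=-\Bigl(\frac12+o(1)\Bigr)B.
  \end{equation}

  (b) \emph{Correction of the weights.} Let $\lambda_x$ be the linear form $J\mapsto Q(x,Jx)$ on~$\A$. By \eqref{eqB}, \eqref{eqReduced} and the inequality $\sum p_x\sqrt{\beta_x}\le\sqrt B$, we have $\norm{\sum p_x\lambda_x}=O(\sqrt B)$. Write $p_x=c_x+d_x$ as in Lemma~\ref{lemHoffman}. Then $\delta:=\sum d_x=O(\sqrt B)$ tends to~$0$. Also $\sum c_x\alpha_x=0$, since $H''\in\A$; so, for large~$k$,
  \begin{equation}\label{eqPositive}
    \sum c_xv_x\ge0.
  \end{equation}

  (c) \emph{Concentration of the weights.} Let $v=\min_Xv_x$, let $\mu=\min_XQ_H(x)$, and write $Q_H(x)=\mu(1+u_x)$. We have $p_x\le(1+u_x)^{-s-1}$, so that $p_xu_x\le1/s$. Since $H'=O(1/s)$, we also have $v_x-v\le\mu u_x+O(1/s)$. It follows that
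  \begin{equation*}
    0\le\sum c_x(v_x-v)\le\sum p_x(v_x-v)=O(1/s).
  \end{equation*}
  As $\sum c_x=1-\delta$, this and \eqref{eqPositive} imply $v\ge-C/s$ for some constant $C>0$. Using \eqref{eqPositive} again, we obtain
  \begin{equation*}
    \sum p_xv_x\ge\sum d_xv_x\ge\delta v\ge-C\delta/s.
  \end{equation*}
  With \eqref{eqUpper}, this gives $B=O(\sqrt B/s)$. So $s^2B$ is bounded, contrary to~\eqref{eqB}.
\end{proof}

\subsection{Limit equations}

For $i<m$, we choose complements
\begin{equation*}
  \A_i=\M_i\oplus\B_i,\qquad \B_i=\N_i\oplus\A_{i+1}.
\end{equation*}
Then $\gp=\M_0\oplus\N_0\oplus\dots\oplus\M_{m-1}\oplus\N_{m-1}$, and $\ind(Q)=\sum\dim\N_i$. Let $J_1,\dots,J_d$ be a basis of $\gp$ made of bases of these summands, in this order. We define $F_s:\gp\to\RR^d$ by
\begin{equation*}
  F_s(W)_k=\begin{cases}
    -r_i^{s+1}\,D_{J_k}(W/s,s)&\text{if $J_k\in\M_i$},\\
    -s\,r_i^{s+1}\,D_{J_k}(W/s,s)&\text{if $J_k\in\N_i$}.
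  \end{cases}
\end{equation*}
Writing $w_x(W)=\exp\bigl(-Q(x,Wx)/Q(x)\bigr)$, we define also
\begin{equation*}
  F_\infty(W)_k=\begin{cases}
    -\sum_{x\in X_i}w_x(W)\,Q(x,J_kx)&\text{if $J_k\in\M_i$},\\
    -\sum_{x\in X_i}w_x(W)\,Q(Wx,J_kx)&\text{if $J_k\in\N_i$}.
  \end{cases}
\end{equation*}

\begin{Lemma}\label{lemConvergence}
  As $s\to\infty$, the map $F_s$ and its differential tend to $F_\infty$ and its differential, uniformly on compact sets.
\end{Lemma}
\begin{proof}
  Let $J=J_k$ be in $\M_i$ or in $\N_i$. The layers before $X_i$ do not contribute to $D_J$. The contribution to $F_s$ of the layers after $X_i$ is exponentially small, with its differential, by Lemma~\ref{lemTail}. Let $x\in X_i$ and $u=1/s$. The function
  \begin{equation*}
    \bigl(Q_{uW}(x)/r_i\bigr)^{-s-1}
    =\exp\Bigl(-\frac{1+u}{u}\log\frac{Q_{uW}(x)}{r_i}\Bigr)
  \end{equation*}
  is smooth in $(W,u)$ up to $u=0$, where its value is $w_x(W)$. The same holds for $Q(e^{uW}x,Jx)$, with the value $Q(x,Jx)$. If $J\in\N_i$, this value is zero, and $u^{-1}Q(e^{uW}x,Jx)$ is smooth with the value $Q(Wx,Jx)$.
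\end{proof}

\begin{Lemma}\label{lemLimit}
  The Jacobian matrix of $F_\infty$ is block triangular. Its diagonal blocks are symmetric, positive definite for the $\M_i$, and negative definite for the~$\N_i$. The map $F_\infty$ has exactly one zero if $Q$ is totally eutactic, and none otherwise.
\end{Lemma}
\begin{proof}
  Write $W=\sum(M_i+N_i)$ with $M_i\in\M_i$ and $N_i\in\N_i$. For $x\in X_i$, the vector $Wx$ depends only on $M_0,N_0,\dots,M_i,N_i$, and $w_x(W)$ does not depend on~$N_i$. So the Jacobian matrix is block triangular, and its diagonal blocks are the matrices of the bilinear forms
  \begin{equation*}
    \frac1{r_i}\sum_{x\in X_i}w_x\,Q(x,Jx)\,Q(x,J'x)\ \text{ on $\M_i$},\qquad
    -\sum_{x\in X_i}w_x\,Q(Jx,J'x)\ \text{ on $\N_i$}.
  \end{equation*}
  They are definite, because $\M_i\cap\B_i=\{0\}$ and $\N_i\cap\A_{i+1}=\{0\}$.

  If $F_\infty(W)=0$, then $\sum_{x\in X_i}w_xQ(x,Jx)$ vanishes for $J\in\M_i$, hence for $J\in\A_i$. Since the $w_x$ are positive, $Q$ is totally eutactic.

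  Conversely, let $Q$ be totally eutactic, and suppose that the components preceding $M_i$ are known. The equations attached to $\M_i$ say that $M_i$ is a critical point of the strictly convex function $M_i\mapsto\sum_{x\in X_i}w_x$. For each nonzero $M\in\M_i$, some $x\in X_i$ has $Q(x,Mx)<0$; so this function tends to infinity on every ray, and it has exactly one critical point. The equations attached to $\N_i$ are then affine in $N_i$, with an invertible linear part, and they have exactly one solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
  There exist $\eta>0$ and $R$ such that, for large~$s$, every critical point $Q_H$ with $\norm H<\eta$ satisfies $\norm H\le R/s$. Otherwise we could find critical points with $s_k>k$, $\norm{H_k}<1/k$ and $s_k\norm{H_k}>k$, against Proposition~\ref{propBound}. Let $U=\{Q_H\mid\norm H<\eta\}$. We may enlarge $R$ so that the zero $W_\infty$ of $F_\infty$, if it exists, satisfies $\norm{W_\infty}<R$. For large~$s$, the critical points in $U$ are exactly the $Q_{W/s}$, where $W$ is a zero of $F_s$ in the ball $\norm W\le R$.

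  If $Q$ is not totally eutactic, $F_\infty$ does not vanish on this ball, and neither does $F_s$ for large~$s$. This proves~(i).

  Otherwise, let $L$ be the Jacobian matrix of $F_\infty$ at $W_\infty$. By Lemmas \ref{lemConvergence} and~\ref{lemLimit}, the map $W\mapsto W-L^{-1}F_s(W)$ is, for large~$s$, a contraction of a fixed small ball around $W_\infty$, and $F_s$ does not vanish on the rest of the ball $\norm W\le R$. So $F_s$ has exactly one zero $W_s$ there, and $W_s\to W_\infty$.

  It remains to compute the index. At the critical point $Q^{(s)}=Q_{W_s/s}$, the matrix $S=(\partial_{J_l}\partial_{J_k}\zeta)_{k,l}$ is symmetric, and it represents the Hessian. The coordinates of $F_s$ are positive constant multiples of the functions $\partial_{J_k}\zeta(Q_{W/s},s)$. Hence the Jacobian matrix of $F_s$ at $W_s$ is $\Delta ST$, where $\Delta$ is diagonal and positive, and where $T$ expresses the coordinate fields at $Q^{(s)}$ in terms of the~$\partial_{J_l}$. As $T$ tends to the identity, $\Delta S$ tends to~$L$. Now $\Delta S$ is similar to $\Delta^{1/2}S\Delta^{1/2}$, which has the signature of~$S$; and the eigenvalues of $L$ are those of its diagonal blocks. So, for large~$s$, the matrix $S$ is invertible and has $\sum\dim\N_i=\ind(Q)$ negative eigenvalues.
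\end{proof}

\begin{Corollary}\label{corDiscrete}
  If $s_0<\infty$, the totally eutactic forms are a closed discrete subset of~$\Q$.
\end{Corollary}
\begin{proof}
  Let $Q\in\Q$, and let $U$ be as in the theorem. A totally eutactic form in $U$ is the limit of critical points which lie in $U$ for large~$s$. These must be the $Q^{(s)}$, so the form is~$Q$.
\end{proof}

\section{Characterizations of extremality}\label{sectExtremality}

We now specialize Theorem~\ref{thmMain} to local minima. The last paragraph, on perfect forms, is independent of it.

\subsection{Limits of $\zeta$-extreme forms}

The relevant notion lies between extremality and strict extremality.

\begin{Definition}
  The \emph{spectrum} of $Q$ is the nondecreasing sequence of the numbers $Q(x)$, $x\in Z$, with their multiplicities. A form is \emph{totally extreme} when it is a local maximum of the spectrum for the lexicographic order.
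\end{Definition}

The first term of the spectrum is $\gamma(Q)$. So a strictly extreme form is totally extreme, and a totally extreme form is extreme. The three notions coincide in classic spaces, in their exterior powers and for Humbert forms, where extreme forms are strictly extreme \cite[\S3.4]{Pache}.

\begin{Theorem}\label{thmVoronoi}
  (Compare with \cite[Theorem~18]{Pache}.) In a Voronoi space with $s_0<\infty$, the following properties of a form $Q$ are equivalent:
  \begin{enumerate}[(a)]
    \item $Q$ is totally extreme;
    \item $Q$ is totally eutactic and $\ind(Q)=0$;
    \item $Q$ is the limit of forms $Q_k$ which are $\zeta$-extreme at $s_k$, with $s_k\to\infty$;
    \item for large~$s$, a fixed neighborhood of $Q$ contains exactly one form which is $\zeta$-extreme at~$s$, and this form tends to~$Q$.
  \end{enumerate}
\end{Theorem}
\begin{proof}
  A nondegenerate critical point is a local minimum if and only if its index is zero. So Theorem~\ref{thmMain} gives (b)$\Rightarrow$(d) and (c)$\Rightarrow$(b), while (d)$\Rightarrow$(c) is clear.

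  To compare (a) and (b), we apply to each layer the argument which \cite{Pache} applies to the minimal one. Property~(b) amounts to:
  \begin{equation}\label{eqStar}
    \forall i<m,\quad\forall H\in\A_i\setminus\A_{i+1},\quad\exists x\in X_i,\quad Q(x,Hx)<0.
  \end{equation}
  Let $H\ne0$ be small, and let $i<m$ be such that $H\in\A_i\setminus\A_{i+1}$. By~\eqref{eqLip}, the spectrum of $Q_H$ begins with its values on $X_0,\dots,X_{i-1}$, which are those of~$Q$, followed by its values on~$X_i$.

  Suppose that \eqref{eqStar} holds. The function $\nu(H)=\max_{x\in X_i}Q(Hx)^{1/2}$ is a norm on $\A_i/\A_{i+1}$. By compactness of the unit sphere, there is a constant $\kappa>0$ such that some $x\in X_i$ satisfies $Q(x,Hx)\le-\kappa\nu(H)$. By~\eqref{eqConvex}, we have $Q_H(x)\le r_i-\kappa\nu(H)+\nu(H)^2<r_i$ for small~$H$. So the spectrum of $Q_H$ is smaller than that of~$Q$.

  Suppose that \eqref{eqStar} fails for some $i$ and~$H$. For small $t>0$, we have $Q_{tH}\ge r_i$ on $X_i$ by~\eqref{eqConvex}, and the inequality is strict at the vectors with $Hx\ne0$. So the spectrum of $Q_{tH}$ is greater than that of~$Q$.
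\end{proof}

For instance, Venkov's criterion \cite[Corollary~36]{Pache} shows that property~(d) holds when the minimal layer is a $\{2,2\}$-design, with no assumption on the other layers.

\subsection{Final $\zeta$-extremality}

According to \cite[Theorem~44]{Pache}, a finally $\zeta$-extreme form has only strongly eutactic layers; for a form with such layers, the perfection of $X_0$ is sufficient and its weak perfection is necessary. The exact condition is the following.

\begin{Theorem}\label{thmDR}
  In a Voronoi space with $s_0<\infty$, the following properties of a form $Q$ are equivalent:
  \begin{enumerate}[(a)]
    \item $Q$ is finally $\zeta$-extreme;
    \item $Q$ is $\zeta$-extreme at arbitrarily large values of~$s$;
    \item all the layers of $Q$ are strongly eutactic, and $\ind(Q)=0$.
  \end{enumerate}
\end{Theorem}
\begin{proof}
  Clearly (a) implies~(b). We have
  \begin{equation*}
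    D_J(0,s)=\sum_ir_i^{-s-1}\sum_{x\in X_i}Q(x,Jx).
  \end{equation*}
  If one of the inner sums is not zero, the first such sum dominates for large~$s$, by Lemma~\ref{lemTail}. So (b) implies that all the layers are strongly eutactic; it implies $\ind(Q)=0$ by Theorem~\ref{thmVoronoi}. If (c) holds, then $Q$ is totally eutactic and is critical for every~$s$. Hence $Q^{(s)}=Q$ in Theorem~\ref{thmMain}, and (a) follows.
\end{proof}

In Example~\ref{exProduct} of Paragraph~\ref{parExamples}, the form $h\oplus h$ is finally $\zeta$-extreme and $h\oplus q$ is not. Thus perfection is not necessary, weak perfection is not sufficient, and no condition on the minimal layer alone can replace $\ind(Q)=0$.

\subsection{Perfect forms}

The next statement is conjectured in \cite[\S3.4]{Pache}. Finiteness theorems for perfect forms in many families of lattices are due to Bavard \cite{Bavard}.

\begin{Proposition}\label{propPerfect}
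  In every Voronoi space, the perfect forms are a closed discrete subset of~$\Q$.
\end{Proposition}
\begin{proof}
  Suppose that distinct perfect forms $Q_{H_k}$ tend to a form~$Q$. By~\eqref{eqLip}, their minimal vectors belong to $X_0$ for large~$k$, so we may assume that they all have the same minimal layer~$X$. The real analytic set
  \begin{equation*}
    S=\{H\in\gp\mid Q_H(x)=Q_H(y),\ \forall x,y\in X\}
  \end{equation*}
  contains the~$H_k$. Perfection says that the map $Q'\mapsto\bigl(Q'(x)-Q'(y)\bigr)_{x,y\in X}$ has an injective differential at $Q_{H_k}$. Hence each $H_k$ is an isolated point of~$S$, and so a connected component of~$S$. But, by a theorem of \L ojasiewicz, the connected components of a real analytic set are a locally finite family \cite[Corollary~2.7]{BM}. This is a contradiction.
\end{proof}

\section{Rational Voronoi spaces}\label{sectRational}

Theorem~\ref{thmMain} does not exclude critical points which escape to infinity with~$s$. In this section, we exclude them under an arithmetic assumption.

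\subsection{Global correspondence}

Let $\GH=\{g\in\G\mid gZ=Z\}$. This group is discrete, it acts properly on~$\Q$, and it preserves $\gamma$ and~$\zeta$. Two forms in the same orbit are \emph{equivalent}. As in \cite{Pache}, the space is \emph{compact} when $\gamma$ is bounded and $\{\gamma\ge c\}/\GH$ is compact for every $c>0$.

\begin{Definition}
  A Voronoi space is \emph{rational} when, in some basis of~$V$, the vectors of $Z$ have integral coordinates and $\G^0$ is the identity component of the group of real points of a linear algebraic group defined over~$\QQ$.
\end{Definition}

In such a space, $s_0\le\frac12\dim V$. The classic spaces, their exterior powers, and the space of dual-extremality of Berg\'e and Martinet are rational, and they are compact \cite[\S1.5]{Pache}.

\begin{Theorem}\label{thmGlobal}
  In a compact rational Voronoi space, the totally eutactic forms fall into finitely many equivalence classes. Let $Q_1,\dots,Q_l$ represent them. For all large~$s$, the forms $Q_1^{(s)},\dots,Q_l^{(s)}$ represent, without repetition, all the classes of critical points of $\zeta(\cdot,s)$. In particular, $\zeta(\cdot,s)$ is a Morse function, and its classes of local minima are in bijection with the classes of totally extreme forms.
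\end{Theorem}

The proof rests on the fact that all the short vectors of a form can be lengthened together. We use two classical results on a connected algebraic group $\G_\CC$, acting on a Hermitian space and stable under adjunction, hence reductive. First, its algebra of invariant polynomials is finitely generated, and it separates closed orbits \cite[Chap.~1, \S2]{GIT}. Secondly, if a vector $y$ is orthogonal to $Jy$ for every $J$ in the Lie algebra, then the orbit of $y$ is closed (Kempf and Ness \cite{KN}).

\begin{Lemma}\label{lemUnstable}
  In a rational Voronoi space, there exist $c>0$ and $0<\kappa\le1$ with the following property. For every $Q\in\Q$, there is a $J\in\gp_Q$ with $\norm J\le1$ such that $Q(x,Jx)\ge\kappa Q(x)$ for all $x\in Z$ with $Q(x)\le c$.
\end{Lemma}
\begin{proof}
  Fix $Q_0\in\Q$, and let $N=\dim V$. The connected complex algebraic group $\G_\CC$ with Lie algebra $\g\otimes\CC$ is defined over~$\QQ$, and it is stable under adjunction for the Hermitian extension of~$Q_0$. Let $P_1,\dots,P_t$ generate its invariants on $(V\otimes\CC)^N$; we choose them homogeneous of positive degree, with integral coefficients. Call a subspace $E$ of $V$ \emph{null} if all the $P_j$ vanish on~$E^N$. The null subspaces of a given dimension form a compact $\G^0$-invariant set.

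  (a) Let $E\ne\{0\}$ be null. We claim that $Q_0(y,Jy)$ is positive definite on $E$ for some $J\in\gp_{Q_0}$. If not, by separation of convex sets, a convex combination of the linear forms $J\mapsto Q_0(y,Jy)$, with $y\in E$ and $Q_0(y)=1$, is zero on $\gp_{Q_0}$. A positive semidefinite tensor is a sum of $N$ squares, so there is a nonzero $(y_1,\dots,y_N)\in E^N$ with $\sum Q_0(y_j,Jy_j)=0$ for all $J\in\gp_{Q_0}$. This equality also holds for antiselfadjoint~$J$, hence on $\g\otimes\CC$. The orbit of $(y_1,\dots,y_N)$ is therefore closed, and some $P_j$ separates it from~$0$, a contradiction. By compactness, there is a $\kappa\in\mathopen]0,1]$ such that, for every null~$E$, we can choose $J$ with $\norm J\le1$ and $Q_0(y,Jy)\ge\kappa Q_0(y)$ on~$E$.

  (b) Choose $c$ such that $|P_j(y_1,\dots,y_N)|<1$ for all $j$ whenever all the $Q_0(y_i)$ are at most~$c$. Let $Q=Q_0\circ g$ with $g\in\G^0$, and let $E$ be spanned by the $x\in Z$ with $Q(x)\le c$. Take a basis of $E$ among these vectors, and complete it by zeros to an $N$-tuple~$\mathbf x$. The numbers $P_j(\mathbf x)=P_j(g\mathbf x)$ are integers of absolute value less than~$1$; so every invariant without constant term vanishes at~$\mathbf x$. Each element of $E^N$ is of the form $\mathbf xA$ for a real $N\times N$ matrix~$A$, and $\mathbf y\mapsto P_j(\mathbf yA)$ is such an invariant. Hence $E$ is null, and so is~$gE$. If $J$ is given by (a) for~$gE$, then $g^{-1}Jg$ has the required property.
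\end{proof}

\begin{Lemma}\label{lemNoEscape}
  In a compact rational Voronoi space, for all large~$s$, every critical point $Q$ of $\zeta(\cdot,s)$ satisfies $\gamma(Q)>c/6$.
\end{Lemma}
\begin{proof}
  Let $\sigma=s_0+1$. Suppose that $\gamma:=\gamma(Q)\le c/6$, and take $J$ as in Lemma~\ref{lemUnstable}. For $x\in Z$, we have $Q_J(x)\ge(1+\kappa)Q(x)$ if $Q(x)\le c$, by~\eqref{eqConvex}, and $Q_J(x)\ge c/e\ge2\gamma$ otherwise, by~\eqref{eqLip}. Thus
  \begin{equation*}
    \gamma(Q_J)\ge(1+\kappa)\gamma,\qquad \zeta(Q,\sigma)\le e^\sigma\zeta(Q_J,\sigma).
  \end{equation*}
  After at most $1+\log(c/\gamma)/\log(1+\kappa)$ such steps, we reach a form whose Hermite function exceeds $c/6$. On the set of these forms, $\zeta(\cdot,\sigma)$ is bounded, because the space is compact. Hence $\zeta(Q,\sigma)\le C(c/\gamma)^A$, where $C$ and $A$ do not depend on~$Q$.

  If $Q$ is moreover a critical point of $\zeta(\cdot,s)$, with $s\ge\sigma$, then
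  \begin{equation*}
    0=\sum_{x\in Z}Q(x)^{-s}a_J(x)
    \ge\kappa\gamma^{-s}-\sum_{Q(x)>c}Q(x)^{-s}
    \ge\kappa\gamma^{-s}-c^{\sigma-s}\zeta(Q,\sigma).
  \end{equation*}
  So $\kappa(c/\gamma)^{s-A}\le Cc^\sigma$. As $c/\gamma\ge6$, this bounds $s$ independently of~$Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGlobal}]
  Choose a compact set $\mathcal C\subseteq\Q$ which meets every class of forms with $\gamma\ge c/6$. By Lemma~\ref{lemUnstable}, an eutactic form has $\gamma>c$. So Corollary~\ref{corDiscrete} gives the first claim.

  Cover $\mathcal C$ by finitely many of the neighborhoods of Theorem~\ref{thmMain}. By Lemma~\ref{lemNoEscape}, for large~$s$, every critical point is equivalent to one in~$\mathcal C$, hence to $Q^{(s)}$ for one of finitely many totally eutactic forms~$Q$. Write $Q=Q_j\circ g$ with $g\in\GH$. The critical point $Q_j^{(s)}\circ g$ tends to~$Q$, so it equals $Q^{(s)}$ for large~$s$. Finally, the classes of the $Q_j^{(s)}$ have distinct limits in the Hausdorff space $\Q/\GH$, and so they are distinct for large~$s$. The last claim follows from Theorems \ref{thmMain} and~\ref{thmVoronoi}.
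\end{proof}

With Example~\ref{exClassic} of Paragraph~\ref{parExamples}, we obtain:

\begin{Corollary}\label{corClassic}
  For each $n\ge2$, there is an $s^*(n)$ such that, for $s>s^*(n)$, the Epstein zeta function is a Morse function on the forms of determinant~$1$ in $n$ variables. Modulo $\GL(n,\ZZ)$, its critical points are in bijection with the eutactic forms. The point attached to a form of perfection rank $\rho$ is at distance $O(1/s)$ from it, and has index $n(n+1)/2-\rho$. The local minima are in bijection with the extreme forms.
\end{Corollary}

By the enumerations of extreme forms \cite{Martinet,Riener,DvW}, the number of classes of local minima for large $s$ is therefore
\begin{equation*}
  1,\ 1,\ 2,\ 3,\ 6,\ 30,\ 2408,\ 7\,338\,582\qquad\text{for $n=2,\dots,9$}.
\end{equation*}
The absolute minimum exists, since $\zeta\ge\gamma^{-s}$ and the space is compact. As $\zeta(Q^{(s)},s)^{-1/s}\to\gamma(Q)$, it is reached for large $s$ only at points attached to densest lattices. In dimension~$9$, the densest lattice $\Lambda_9$ is unique \cite{DvW}; so the minimizing lattice is unique for large~$s$, and it tends to~$\Lambda_9$.

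\subsection{Two counterexamples}\label{parLimits}

\begin{enumerate}[1.]
  \item \textit{The parameter has to be large.}
  We show that $s^*(n)>3n/4$ for large~$n$, whereas $s_0=n/2$. The scale being irrelevant, we take the root lattice $\mathbf D_n\subseteq\ZZ^n$ with the standard form~$Q$. It is perfect, and its layers are strongly eutactic, being invariant under signed permutations. So it is a critical point for every~$s$, and a nondegenerate minimum for large~$s$. By~\eqref{eqTaylor}, the sum of the second derivatives of $\zeta$ in the directions $E_{ij}+E_{ji}$, $i<j$, is
  \begin{equation*}
    s\sum_{x\in\mathbf D_n\smz}Q(x)^{-s}
    \Bigl(2(s+1)\Bigl(1-\frac{\sum x_i^4}{Q(x)^2}\Bigr)-(n-1)\Bigr).
  \end{equation*}
  Let $s=3n/4$. The last factor equals $2-n/4$ when $Q(x)=2$, and it is at most $n/2+3$ for the other vectors, which have $Q(x)\ge4$. The number of $x\in\ZZ^n$ with $Q(x)=R$ is at most $(2n+1)^R$, and also at most $(3\sqrt R)^n$. Using the first bound for $R\le10^4$ and the second one beyond, we get
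  \begin{equation*}
    \sum_{Q(x)\ge4}Q(x)^{-s}
    \le10^4(2n+1)^{10^4}4^{-s}+\sum_{R>10^4}3^nR^{-n/4}=o(2^{-s}).
  \end{equation*}
  So the Hessian has a negative direction at $s=3n/4$ when $n$ is large. It is then degenerate at some greater value of~$s$, where $\zeta(\cdot,s)$ is not a Morse function.

  \item \textit{Rationality cannot be omitted.}
  Let $\Q$ be the set of forms $q_t(x)=e^tx_1^2+e^{-t}x_2^2$ on $\RR^2$, let $\G$ be the group of positive diagonal matrices of determinant~$1$, and let $Z$ consist of the vectors $\pm z_k=\pm e^{-|k|/4}(e^{-k},e^k)$, $k\in\ZZ$. We have $q_t(z_k)=2e^{-|k|/2}\cosh(t-2k)$. So $s_0=0$, and $\gamma(q_t)\to0$ as $|t|\to\infty$; the space is compact, and $\GH$ is trivial. Each form $q_{2k}$ has minimal layer $\{\pm z_k\}$ and is totally eutactic. Thus there are infinitely many classes.
\end{enumerate}

\section{Designs}\label{sectDesigns}

When the layers are designs, no threshold is needed. Let $\Omega$ be the closure of the image of $\G Z$ in the projective space $\PP(V)$. The Voronoi space is \emph{regular} when $\Omega$ is a single orbit of~$\G$. In this case, for $Q\in\Q$, the compact group $\GK$ of $Q$-orthogonal elements of $\G$ is transitive on $\Omega$ \cite[Proposition~29]{Pache}. We denote by $\ave f$ the $\GK$-invariant average of a function $f$ on~$\Omega$. Of the definition of a \emph{$4$-design} \cite[Definition~31]{Pache}, we only use the following consequence: for $H\in\gp$, the means of $a_H$, $a_H^2$ and $b_H$ on such a layer are $\ave{a_H}$, $\ave{a_H^2}$ and~$\ave{b_H}$.

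For classic spaces, the next theorem is due to Coulangeon \cite{Coul}. Related criteria for Eisenstein series of special linear and split orthogonal groups are given by Bossard and Loty \cite{BL}. In a general regular space, the conclusion was known for $s>s_1$, where $s_1+1$ is the maximum of $\ave{b_H}/\ave{a_H^2}$ \cite[Theorem~46]{Pache}.

\begin{Theorem}\label{thmDesign}
  Let $\VS$ be a regular Voronoi space whose Hermite function is bounded. If all the layers of $Q$ are $4$-designs, then $Q$ is a nondegenerate local minimum of $\zeta(\cdot,s)$ for every $s>s_0$.
\end{Theorem}

The point is the inequality $s_1\le s_0$. We deduce it, without computing either constant, from a mean value property of the kind which is classical for Eisenstein series.

\begin{Lemma}\label{lemMean}
  In a regular Voronoi space whose Hermite function is bounded, we have, for $Q\in\Q$, $H\in\gp_Q\smz$ and $s>s_0$,
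  \begin{equation*}
    \ave{a_H}=0,\qquad (s+1)\ave{a_H^2}>\ave{b_H}.
  \end{equation*}
\end{Lemma}
\begin{proof}
  Let $\Phi(H)$ be the average on $\Omega$ of $\bigl(Q_H(x)/Q(x)\bigr)^{-s}$. For $g\in\G$ and $x\in Z$, the line through $gx$ belongs to~$\Omega$. Since $\GK$ is transitive on $\Omega$ and preserves~$Q$, we get
  \begin{equation*}
    \int_\GK Q_H(kgx)^{-s}\,dk=\Phi(H)\,Q(gx)^{-s},
  \end{equation*}
  where $dk$ is the Haar probability measure. Summing over~$Z$, we obtain
  \begin{equation*}
    \int_\GK\zeta(Q_H\circ kg,s)\,dk=\Phi(H)\,\zeta(Q\circ g,s).
  \end{equation*}
  Let $\mu$ be the infimum of $\zeta(\cdot,s)$ on~$\Q$; it is positive, since $\zeta\ge\gamma^{-s}$. The left side is at least~$\mu$. Taking the infimum over~$g$ on the right side, we find $\mu\le\Phi(H)\mu$. So $\Phi\ge1=\Phi(0)$, and \eqref{eqTaylor} gives
  \begin{equation*}
    \ave{a_H}=0,\qquad (s+1)\ave{a_H^2}\ge\ave{b_H}.
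  \end{equation*}
  We have $\ave{b_H}>0$, because $\Omega$ spans $V$ and the invariant measure has full support. Hence $\ave{a_H^2}>0$. The inequality holds for every value of the parameter between $s_0$ and~$s$, so it is strict at~$s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmDesign}]
  Summing \eqref{eqTaylor} layer by layer, we get
  \begin{equation*}
    \frac{\zeta(Q_{tH},s)}{\zeta(Q,s)}
    =1-st\ave{a_H}+\frac{st^2}{2}\bigl((s+1)\ave{a_H^2}-\ave{b_H}\bigr)+O(t^3).
  \end{equation*}
  By Lemma~\ref{lemMean}, the differential vanishes and the Hessian is positive definite.
\end{proof}

The Hermite function is bounded in every compact Voronoi space, and this assumption cannot be removed. Indeed, in the classic space of rank~$2$, replace $Z$ by the six vertices of a regular hexagon. The space is regular, with $s_0=0$, and the only layer of the standard form is a $4$-design. But $\ave{a_H^2}=\frac12\ave{b_H}$, so this form is a local maximum of $\zeta(\cdot,s)$ for $0<s<1$.

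\raggedright

\end{document}
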